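\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\L{\mathbb L}\def\P{\mathbb P}\def\Z{\mathbb Z}\def\Q{\mathbb Q}\def\W{\mathbb W}
\def\KV{\mathsf K_0[\mathsf{Var}_k]}\def\KS{\mathsf K_0[\mathsf{St}_k]}
\def\Burn{\mathsf{Burn}}\def\Pic{\mathsf{Pic}}\def\B{\mathfrak B}\def\PP{\mathcal P}
\def\Hom{\operatorname{Hom}}\def\Ext{\operatorname{Ext}}\def\ev{\mathrm{ev}}

\title{Twisted cubics and Hilbert schemes of cubic surfaces in the Grothendieck ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Popov found a relation between the Chow motives of the Hilbert schemes of at most four points on a smooth cubic surface $S$ and of the scheme $Z(S)$ of families of twisted cubics. We prove that, in characteristic zero, it holds in the Grothendieck ring of varieties if and only if $S$ has a rational point. We also confirm the expectation of Galkin and Popov that it always holds after multiplication by $[S^{[2]}]$. The relation belongs to an explicit series of formulae, one in each even degree. In the Grothendieck ring of stacks we express all Hilbert schemes of points on a cubic surface with a rational point through $S$, $S^{[3]}$ and finite schemes. The answer is governed by the theta function of the hexagonal lattice.
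\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A relation between Chow motives with rational coefficients does not see rational points or birational types. A relation in the Grothendieck ring of varieties $\KV$ sees both. We study relations of the second kind between the Hilbert schemes $S^{[n]}$ of points on a smooth cubic surface $S$. The ground field $k$ has characteristic zero, and $\L=[\mathbb A^1]$.

\subsection{Lines and twisted cubics}
Let $F(S)$ be the scheme of the $27$ lines on $S$. Galkin and Shinder \cite{GS} proved that
\[ [S^{[2]}]=[\P^2][S]+\L^2[F(S)]. \]
Popov \cite{Pop} calls a formula \emph{beautiful} if, like this one, it holds in $\KV$ for all $S$ over all fields, except perhaps in small characteristic. Its degree is computed by giving $S^{[n]}$ degree $n$. Koll\'ar asked for such formulae for higher Hilbert schemes, in particular for $S^{[4]}$; see \cite[Section 1.2]{Pop}.

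Let $Z(S)$ be the scheme of the $72$ families of twisted cubics on $S$, and put
\begin{align*}
R(S)={}&[S^{[4]}]-(1-\L+\L^2)[S^{[3]}]-2\L[S][S^{[2]}]+(2\L+\L^2+2\L^3)[S]^2-3\L^2[S^{[2]}]\\
&-(\L-2\L^2-2\L^4+\L^5)[S]+\L^2+\L^4+\L^6-\L^4[Z(S)].
\end{align*}
By the main theorem of \cite{Pop}, the \emph{$S$-$Z(S)$ relation} $R(S)=0$ holds for rational Chow motives, and its multiples are the only candidates for a beautiful formula of degree $4$ with $Z(S)$. Popov also showed that it fails in $\KV$ for some $S$. Galkin and Popov \cite{GP} then proved that $S\times S^{[4]}$ and $S\times S^{[3]}$ are stably birational, so that $[S^{[2]}]R(S)$ vanishes modulo $\L$. They expected that $[S^{[2]}]R(S)$ vanishes in $\KV$.

\subsection{Results}
We determine exactly when the $S$-$Z(S)$ relation holds in $\KV$.

\begin{theorem}\label{A}
The relation $R(S)=0$ holds in $\KV$ if and only if $S(k)\ne\emptyset$. More generally, for a smooth projective connected variety $Y$ the following are equivalent:
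\begin{enumerate}
\item there is a rational map $Y\dashrightarrow S$;
\item $[Y]R(S)=0$ in $\KV$;
\item $p(\L)[Y]R(S)=0$ in $\KV$ for some nonzero polynomial $p$ over $\Z$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor}
The formulae $[S]R(S)=0$ and $[S^{[2]}]R(S)=0$ are beautiful. No formula $p(\L)R(S)=0$ with $p\neq0$ is beautiful.
\end{corollary}

The relations of Galkin--Shinder and of Popov are the first two members of an infinite series. Put
\[ G_n=\sum_{j\ge0}(-1)^j\,\L^{j(j-1)/2}\,[\P^{2j}]\,\bigl[S^{[n-j(j+1)/2]}\bigr], \]
where terms with negative index are zero. Let $\Lambda=\Pic(S_{\bar k})$, and let $h\in\Lambda$ be the hyperplane class. Denote by $T_m$ the finite \'etale scheme of unordered pairs $\{D,D'\}\subset\Lambda$ such that
\[ D+D'=h,\qquad D\cdot D'-\tfrac12(D\cdot h)(D'\cdot h)=m. \]

\begin{theorem}\label{B}
If $S(k)\ne\emptyset$, then for every $n$ we have in $\KV$
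\[ \sum_{j\in\Z}\L^{j^2}G_{2n-j^2}=\sum_{a+b+m=n}\L^{n+m}\,[T_m]\,G_aG_b. \]
\end{theorem}

This expresses $[S^{[2n]}]$ through lower Hilbert schemes and finite schemes. For odd degrees we pass to the Grothendieck ring of stacks $\KS=\KV[\L^{-1},(\L^i-1)^{-1}:i\ge1]$, see \cite{Br2}. The Galois group acts on $\Lambda$ through the Weyl group $\W$ of type $E_6$, so the Burnside ring $\Burn(\W)$ maps to $\KV$. Let $\B$ be the subring of $\Burn(\W)$ spanned by the orbits in $\Lambda$, with $\L^{\pm1}$ and all $(\L^i-1)^{-1}$ adjoined. Let $\varepsilon\colon\B\to\Q(\L)$ count $\W$-fixed points. Put $g_n=\L^{-n}G_n$, and write
\[ \Theta(x,y;u)=\sum_{i,j\in\Z}x^iy^ju^{i^2+ij+j^2}=1+m_1u+m_3u^3+m_4u^4+\cdots. \]

\begin{theorem}\label{C}
There are polynomials $P_n$ in two variables over $\B$ such that $g_n=P_n(g_1,g_3)$ in $\KS$ for all $n$ and all $S$ with $S(k)\ne\emptyset$. They satisfy
\[ \sum_{n\ge0}\varepsilon(P_n)(m_1,m_3+2)\,u^n=\Theta(x,y;u)\prod_{n\ge1}(1-u^{3n})^{-2}. \]
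\end{theorem}

Thus every $[S^{[n]}]$ is a polynomial in $[S]$ and $[S^{[3]}]$ over $\B$. For example, modulo the kernel of $\varepsilon$ we have $g_5=0$, $g_6=2g_3+1$ and $g_7=g_1(g_3+1)$. The generator $[S^{[3]}]$ cannot be dropped (Remark~\ref{opt}). We do not know whether the localization is necessary for odd $n\ge5$.

Earlier results for all $n$ concern zero-cycles and stable birational types. Colliot-Th\'el\`ene \cite{CT} proved that, if $S(k)\neq\emptyset$, points of degree $1$ and $3$ generate $\mathsf{CH}_0(S)$. Porzio \cite{Por} proved that the $S^{[n]}$ have finitely many stable birational types and that Kapranov's zeta function of $S$ is rational modulo $\L$.

\subsection{Method}
Blowing up three collinear rational points turns $S$ into an elliptic surface $X$. In Section~\ref{FM} we show that many moduli spaces of sheaves on $X$ have the same class as Hilbert schemes of $X$. Wall-crossing and the blow-up formula compare them with moduli spaces on $S$. Different Hilbert schemes lead to the same moduli space on $S$, and eliminating that space gives a relation. We do this in rank $2$ in Section~\ref{two}, deduce Theorem~\ref{A} in Section~\ref{obs}, and use ranks $3$ and $4$ in Section~\ref{odd}.

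These tools come from the computation of Betti numbers of moduli spaces by Yoshioka \cite{Yo1,Yo2,Yo3} and G\"ottsche \cite{Go1}. The necessity of a rational point uses the Cassels--Swinnerton-Dyer conjecture for cubic surfaces, proved by Alexeev and Schreieder \cite{AS} after reductions by Coray and Voisin \cite{Vo}.

\section{Preliminaries}

\subsection{The Grothendieck ring}\label{conv}
Spreading out and Noetherian induction give the following \emph{fibrewise principle}. Suppose that an integral combination of varieties over a base has zero fibre in $\mathsf K_0[\mathsf{Var}_{k(b)}]$ at every scheme point $b$. Then it is zero in $\KV$. In particular, a morphism that is bijective on geometric points preserves classes.

A sum over a $\W$-set means the sum over its orbits, each weighted by its class. The stabilizer of a tuple of elements of $\Lambda$ equals the stabilizer of a general integral combination of them. Hence $\B$ is a ring, and it contains the orbits of all tuples.

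\subsection{Series}\label{series}
Put $u=\L t$, $\eta_j=\prod_{n\ge1}(1-u^{jn})$ and $\{m\}=(\L^{m/2}-\L^{-m/2})/(\L^{1/2}-\L^{-1/2})$. The Jacobi triple product identity gives
\begin{gather*}
\varphi(u):=\sum_{j\in\Z}u^{j^2}=\frac{\eta_2^5}{\eta_1^2\eta_4^2},\qquad
\psi(u):=\sum_{j\ge0}u^{j(j+1)/2}=\frac{\eta_2^2}{\eta_1},\\
J(u):=\sum_{j\ge0}(-1)^j\{2j+1\}u^{j(j+1)/2}=\eta_1\prod_{n\ge1}(1-\L u^n)(1-\L^{-1}u^n).
\end{gather*}
Then $G(u):=\sum G_nt^n=J(u)\sum[S^{[n]}]t^n$. For $A(u)=\sum A_nt^n$ we write $A(u^2)=\sum\L^nA_nt^{2n}$, and we denote the even part of $A$ by $A^{\ev}$. With $T(u)=\sum[T_m]u^{2m}$, Theorem~\ref{B} says that
\begin{equation}\label{main}
(\varphi G)^{\ev}=T(u)\,G(u^2)^2 .
\end{equation}
This notation does not invert $\L$ in $\KV$. The auxiliary series used to prove \eqref{main} lie in $\Burn(\W)[\L][[t]]$. There $\L$ is not a zero divisor, so identities between them may be checked in the variable $u$.

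\subsection{Five test elements}\label{test}
There is a smooth cubic surface over $\Q$ whose Galois image is all of $\W$, see \cite[Section 5.1]{Pop}. Over its own function field it has a rational point and the same Galois image. For this surface the motives of $\L$, of the Hilbert schemes and of finite $\W$-sets are graded representations of $\W$ (loc.\ cit.). So we may take the character at any $w\in\W$ of any identity between these classes, clearing denominators if necessary. We call this \emph{evaluation at $w$}.

Evaluation fixes $\L$ and sends a finite $\W$-set to the number of its $w$-fixed points. By G\"ottsche's formula \cite{Go2}, \cite[Theorem 5.1]{LL}, it sends $G$ to
\[ G_w=\prod_{n\ge1}\det(1-u^nw\mid h^\perp)^{-1}. \]
We use the following elements.
\[
\begin{array}{l|l}
w&\det(1-uw\mid h^\perp)\\\hline
w_0,\text{ a Coxeter element of }D_5&(1-u^2)(1+u^4)\\
w_1,\text{ a Coxeter element of }A_5\times A_1&(1+u)^2(1+u^2+u^4)\\
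w_2,\text{ a Coxeter element of }E_6&(1+u+u^2)(1-u^2+u^4)\\
w_3=w_2^2&(1+u+u^2)(1-u+u^2)^2\\
w_4=w_2^4&(1+u+u^2)^3
\end{array}
\]
The fixed lattice of $w_0$ is $\Z h+\Z\ell$, where $\ell$ is a line. The fixed lattice of each of $w_1,\dots,w_4$ is $\Z h$, so evaluation at these four elements restricts to $\varepsilon$ on $\B$.

\subsection{The elliptic surface}
From now on, except in Section~\ref{obs}, we assume $S(k)\ne\emptyset$. Then $S$ is unirational \cite{Ko}, so $S(k)$ is Zariski dense. Choose three distinct collinear $k$-points, none of which lies on a line of $S_{\bar k}$. Let $X$ be the blow-up of these points, with exceptional curves $C_1,C_2,C_3$.

The planes through the three points define a relatively minimal elliptic fibration $X\to\P^1$. It has sections $C_i$ and fibre class $f=h-C_1-C_2-C_3=-K_X$. None of these planes contains a line of $S_{\bar k}$, so all fibres are geometrically integral. Since $X(k)\neq\emptyset$, every Galois invariant divisor class comes from a line bundle.

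The class $h+sf$ is ample for $s>0$, and $h^2=h\cdot f=3$. Suppose that $\xi\cdot(h+sf)=0$ with $s\ge0$, and let $\xi_\perp$ be the projection of $\xi$ to the negative definite space $\langle h,f\rangle^\perp$. Then
\begin{equation}\label{hodge}
-\xi^2=\tfrac13(\xi\cdot f)^2+\tfrac23|\xi\cdot f|\,|\xi\cdot h|-\xi_\perp^2 .
\end{equation}
In particular, only finitely many such integral classes $\xi$ have bounded $-\xi^2$, even when $s$ varies.

\subsection{The blow-up formula}
For a torsion-free sheaf $E$ of rank $r$ on $S$ or $X$ put $\delta=c_2-\frac{r-1}{2r}c_1^2$, so that $\chi(E,E)=r^2-2r\delta$. For $s\ge0$ let $\mathcal M_s(r,c,\delta)$ be the stack of such sheaves on $X$ with $c_1=c$ that are slope semistable for $h+sf$. Over $\KS[\L^{1/2}]$ put
\[ N_s(r,c)=\sum_\delta\L^{r^2/2-r\delta}\,[\mathcal M_s(r,c,\delta)]\,q^\delta . \]
Define $N_S(r,c_S)$ in the same way for $h$-semistable sheaves on $S$. Finally, put
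\[ B_{r,e}=\prod_{n\ge1}(1-q^n)^{-r}\sum_{a\in(\Z+e/r)^r,\ \sum a_i=0}\L^{\sum(r-i)a_i}\,q^{\frac12\sum a_i^2}. \]
For $0\le e<r$ the lowest exponent of $q$ in $B_{r,e}$ is $e(r-e)/2r$. The leading coefficient is $1$ for $e=0$ and $\{r\}$ for $e=1$.

\begin{lemma}\label{blow}
If $c=c_S+\sum e_iC_i$, then $N_0(r,c)=B_{r,e_1}B_{r,e_2}B_{r,e_3}\,N_S(r,c_S)$. If $r$ is prime to $c_S\cdot h$, then the series $\sum_\delta[M_\delta]z^\delta$ of the corresponding fine moduli spaces satisfy the same identity over $\KV$, with $q=\L^rz$.
\end{lemma}

\begin{proof}
It suffices to blow up one rational point $p$ at a time. A torsion-free sheaf $E$ on the surface or on its blow-up agrees away from $p$ with a unique sheaf $V$ on the surface that is locally free at $p$. Slopes with respect to $h$ are computed away from $p$. So $E$ is stable or semistable exactly when $V$ is.

Fix $V$, the coefficient $e$ of the exceptional curve, and $j=\delta(E)-\delta(V)$. The possible modifications $E$ of $V$ form a variety $Q_j$ on the surface, and a variety $\widehat Q_{e,j}$ on the blow-up. These depend only on the germ of $V$ at $p$, and after stratifying the base every family of such germs is trivial. So the two generating series are obtained from one series, that of the sheaves $V$, by multiplication by $\sum[Q_j]z^j=1+\cdots$ and by $\sum[\widehat Q_{e,j}]z^j$. The ratio of these two factors is a universal series over $\mathsf K_0[\mathsf{Var}_\Q]$.

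The same argument applies to framed sheaves on $\P^2$ and on its blow-up. Their moduli spaces are smooth and projective over an affine cone. They carry a torus action with finitely many fixed points, all rational, and a suitable general one-parameter subgroup contracts the cone \cite[Sections 2 and 3]{NY}. Taking $V$ trivial shows that $\widehat Q_{e,j}$ is indeed of finite type. By the Bia\l ynicki-Birula decomposition, the framed moduli spaces are unions of affine spaces. Hence the coefficients of the universal ratio are polynomials in $\L$.

These coefficients are therefore determined by their virtual Poincar\'e polynomials. On that level the ratio is $B_{r,e}$, by Yoshioka's formula \cite[Proposition 3.4]{Yo1} in the form of \cite[Proposition 3.1(2)]{Go1}.
\end{proof}

In particular, the case $r=1$ gives
\begin{equation}\label{HG}
H(u):=\sum[X^{[n]}]t^n=\frac{G(u)}{\eta_1^3J(u)} .
\end{equation}

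\section{When rank and fibre degree are coprime. Fourier--Mukai transforms}\label{FM}

Let $r\ge1$ be prime to $d=c\cdot f$. Denote by $M(r,c,n)$ the moduli space of torsion-free sheaves on $X$ of rank $r$, with $c_1=c$ and $\chi(E,E)=1-2n$, that are stable on the generic fibre. Here
\begin{equation}\label{cong}
\delta=\frac nr+\frac{r^2-1}{2r},\qquad 2n\equiv-(r-1)c^2-(r^2-1)\pmod{2r}.
\end{equation}
We always assume this congruence, which says that $c_2$ is an integer. The space $M(r,c,n)$ is the fine projective moduli space of $(h+sf)$-semistable sheaves for $s\gg0$, and it is empty for $n<0$; see \cite[Section 7.1]{Br1} and \cite[Section 5.3]{HL}.

Bridgeland proved that $M(r,c,n)$ is birational to $X^{[n]}$, and Yoshioka \cite{Yo2} studied such spaces by counting points. We need an equality of classes.

\begin{proposition}\label{ell}
For $n\ge0$ we have $[M(r,c,n)]=[X^{[n]}]$ in $\KV$.
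\end{proposition}

\begin{proof}
\emph{Step 1: $[M(r,c,n)]=[M(r,-c,n)]$.} Stratify by the length of $E^{\vee\vee}/E$. The sheaves with a given double dual $V$ form a Quot scheme of $V$. Its class equals that of the Quot scheme of $\mathcal O^r$, because $V$ is Zariski locally trivial and a quotient of finite length splits according to its support. Now apply the fibrewise principle and the bijection $V\mapsto V^\vee$.

\emph{Step 2: a transform that is defined everywhere.} A complex $U$ supported on finitely many fibres has a \emph{type} $(a,b)\in\Z^2$, where $c_1(U)=af$ and $\chi(U)=b$. For $E\in M(r,c,n)$ we have
\[ \chi(U,U)=0,\qquad -\chi(E,U)=-\chi(U,E)=ad-br=:\rho(a,b). \]
Put $\nu=\max(n,1)$. Among the pairs with $a>0$ and $0<\rho(a,b)\le\nu$, choose the coprime pair with the least value of $b/a=d/r-\rho(a,b)/ar$. Put $r'=\rho(a,b)$. By this choice,
\begin{equation}\label{cone}
\text{the open cone spanned by $(0,-1)$ and $(a,b)$ has no lattice point with $\rho\le\nu$.}
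\end{equation}

Let $X'$ be the relative moduli space of stable sheaves of type $(a,b)$ on the fibres, with universal sheaf $\PP$. Both are defined over $k$, since $X$ has a section and $\gcd(a,b)=1$. By \cite[Section 4 and Theorem 5.3]{Br1}, the surface $X'$ is relatively minimal, and $\PP$ is flat over both factors and gives a derived equivalence in either direction. The determinant and the section identify the generic fibres of $X'$ and $X$, so $X'\cong X$ over $k$. The sheaves $\PP_x$, $x\in X$, are simple sheaves on integral curves of genus one, hence they are also stable \cite{BK}.

Consider the anti-equivalence
\[ \Phi(E)=Rp_{X'*}R\mathcal Hom(p_X^*E,\PP)[1], \]
and let $\Phi'$ be given by the same formula with the factors exchanged. Both $\Hom(E',\Phi E)$ and $\Hom(E,\Phi'E')$ equal $\Hom(E\boxtimes E',\PP[1])$, so $\Phi'$ is inverse to $\Phi$.

Let $E$ be a geometric point of $M(r,c,n)$. Suppose that $E$ surjects onto a sheaf $U$ supported on a fibre. The kernel has the same generic fibre as $E$, and its invariant $n$ is smaller by $\rho(U)$. Hence $\rho(U)\le n$. By stability, the type of a proper nonzero subsheaf of $\PP_y$, $y\in X'$, lies in the cone \eqref{cone}. Therefore every nonzero map $E\to\PP_y$ is surjective.

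The same argument applies to the kernel of this map, and $\Hom(\PP_y,\PP_{y'})=0$ for $y\ne y'$. So if $\Hom(E,\PP_y)\ne0$ for $l$ points $y$, we can pass to a kernel $l$ times, and $lr'\le n$. Also $\Ext^2(E,\PP_y)=0$ for all $y$, by Serre duality. Thus $\Phi(E)$ is locally a complex of vector bundles in degrees $-1$ and $0$, whose differential is fibrewise injective outside a finite set. It is therefore a torsion-free sheaf, of rank $r'$. Its restriction to a general fibre is simple, hence stable \cite[Lemma 4.4]{Br1}. So $\Phi$ defines a morphism $M(r,c,n)\to M(r',c',n)$.

On types, $\Phi$ is a lattice isomorphism that preserves $\rho$. It sends $(a,b)$ to $(0,-1)$, and $(0,-1)$ to the type of $\PP_x$. Hence $r'$ is prime to $c'\cdot f$, and \eqref{cone} holds on $X'$ as well. The argument above used only \eqref{cone}, so it applies to $\Phi'$. Thus $M(r,c,n)\cong M(r',c',n)$.

\emph{Step 3: reaching rank one.} Complete $\rho$ to a basis $\rho,\rho_1$ of the dual lattice. The ratio $\rho_1/\rho$ identifies primitive vectors with $\rho>0$ with rational numbers, and $\rho$ is the denominator. The vector $(0,-1)$ gives a fraction with denominator $r$.

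Step 2 replaces this fraction by the nearest fraction with denominator at most $\nu$ on the side $a>0$. Step 1 acts on types by $(a,b)\mapsto(-a,b)$, so it exchanges the two sides. We may therefore keep moving in one direction through the fractions with denominator at most $\nu$. After finitely many steps we reach an integer. The rank is then $1$, and the moduli space is $X^{[n]}$.
\end{proof}

\section{When the rank is two. Formulae of even degree}\label{two}

In this section all identities between classes hold in $\KV$. Let $c$ be either $h$ or $h':=h+C_2+C_3$. In both cases $c\cdot h$ and $c\cdot f$ are odd. Put $M_\infty(c)=\sum[M(2,c,n)]t^n$, and let $M_0(c)$ be the same series for $h$-stable sheaves. By Proposition~\ref{ell} and \eqref{cong},
\begin{equation}\label{parity}
M_\infty(h')=H^{\ev},\qquad M_\infty(h)=H-H^{\ev}.
\end{equation}

The next lemma is the wall-crossing of \cite{EG,MW}, with the Galois action taken into account.

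\begin{lemma}\label{wall}
We have $M_\infty(c)-M_0(c)=H(u^2)^2\,\Xi_c$, where
\[ \Xi_c=\sum_{\substack{\xi\in c+2\Pic(X_{\bar k})\\ \xi\cdot h<0<\xi\cdot f}}\{\xi\cdot f\}\,u^{-(\xi^2+3)/2}. \]
\end{lemma}

\begin{proof}
Fix $n$ and let $s$ run from $0$ to $\infty$. The stability of a sheaf can change at $s$ only if the sheaf is an extension, in some order, of $A=I_{Z_1}(\frac{c-\xi}2)$ and $A'=I_{Z_2}(\frac{c+\xi}2)$. Here $\xi$ is as in the statement, $\xi\cdot(h+sf)=0$, and the lengths $n_i$ of the subschemes $Z_i$ satisfy
\[ 2n=4(n_1+n_2)-\xi^2-3. \]
By \eqref{hodge} there are finitely many such triples $(\xi,n_1,n_2)$.

At such a value of $s$ use twisted stability: compare first the slopes, and then the numbers $(\chi+\tau\,c_1\cdot f)/\mathrm{rank}$. For $\tau\ll0$ this is stability just before the wall, and for $\tau\gg0$ it is stability just after the wall. Each triple becomes critical at exactly one value of $\tau$. At that value $A$ and $A'$ are non-isomorphic simple objects in the abelian category of semistable sheaves with fixed twisted reduced Hilbert polynomial. A non-split extension of them has a unique proper nonzero subobject, so it is stable on exactly one side. The split extension is stable on neither side. Thus the moduli space loses $\P\Ext^1(A,A')$ and gains $\P\Ext^1(A',A)$.

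Between $A$ and $A'$ the groups $\Hom$ and $\Ext^2$ vanish, the latter because $K_X\cdot(h+sf)<0$. By Riemann--Roch the two groups $\Ext^1$ have dimensions $\beta$ and $\beta+\xi\cdot f$, where
\[ \beta=n_1+n_2-1-\tfrac12(\xi^2+\xi\cdot f). \]
They form vector bundles on $X^{[n_1]}\times X^{[n_2]}$ over the field of definition of $\xi$. So the triple contributes $\L^\beta[\P^{\xi\cdot f-1}][X^{[n_1]}][X^{[n_2]}]t^n$, and summation gives the formula. Since $\beta\ge0$, the series $\Xi_c$ lies in $\Burn(\W)[\L][[t]]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
For $e=0,1$ put $\vartheta_e=\sum_{m\in\Z+e/2}\L^mu^{2m^2}$. With $q=u^2$ we have $B_{2,e}=\vartheta_e/\eta_2^2$. Lemma~\ref{blow} compares $M_0(h)$ and $M_0(h')$ with the same series on $S$, and gives
\[ \vartheta_0^2\,M_0(h')=\vartheta_1^2\,M_0(h). \]
The series $\vartheta_0^2$ is even and $\vartheta_1^2$ is odd. So \eqref{parity} and Lemma~\ref{wall} yield
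\begin{equation}\label{rk2}
\bigl((\vartheta_0^2-\vartheta_1^2)H\bigr)^{\ev}=(\vartheta_0^2\,\Xi_{h'}-\vartheta_1^2\,\Xi_h)\,H(u^2)^2 .
\end{equation}
By the triple product identity,
\[ \vartheta_0^2-\vartheta_1^2=\sum_{a,b\in\Z}(-1)^{a+b}\L^au^{a^2+b^2}=\eta_1\eta_2\,\frac{J(u)}{J(u^2)} . \]
Substituting this and \eqref{HG} into \eqref{rk2}, we obtain
\begin{equation}\label{Om}
(\varphi G)^{\ev}=\Omega\cdot G(u^2)^2,\qquad
\Omega=\frac{\vartheta_0^2\,\Xi_{h'}-\vartheta_1^2\,\Xi_h}{\eta_2^2\eta_4^2J(u^2)}\in\Burn(\W)[\L][[t]].
\end{equation}
The series $\Omega$ does not depend on $S$. It remains to prove that $\Omega=T$.

For $i=0,1$ put $\Sigma_i=\sum_{D\in\Lambda,\,D\cdot h=i}u^{-2D^2}$. A map $D\mapsto\pm D+mh$ identifies the $\W$-set of classes of any given degree with that of degree $0$ or $1$, and changes $D^2$ by a constant. In $\Xi_c$ write $\xi=2D-h+\sum a_iC_i$, and sum first over the $D$ of fixed degree, with the $a_i$ fixed. Do the same in $T$, representing each pair by its member with $D\cdot h\le1$. This gives
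\[ \Omega-T=\alpha_0\Sigma_0+\alpha_1\Sigma_1,\qquad\alpha_0,\alpha_1\in\Z[\L^{\pm1}]((u)). \]
At $w_1$ we have $\Sigma_0=1$ and $\Sigma_1=0$. At $w_0$ we have $\Sigma_1\ne0$. So it suffices to show that $\Omega$ and $T$ agree at $w_1$ and at $w_0$. We compute the values of $\Omega$ by evaluating \eqref{Om}.

At $w_1$ we have $G=\eta_1^2/(\eta_2\eta_6)$, so $\varphi G=\eta_2^4/(\eta_4^2\eta_6)$ is even. Hence $\Omega=\eta_{12}^2/\eta_6=\psi(u^6)$. The fixed pairs are $\{-jh,(j+1)h\}$ with $j\ge0$. So $T=\sum_{j\ge0}u^{3j(j+1)}=\psi(u^6)$.

At $w_0$ the series $G=\eta_4/(\eta_2\eta_8)$ is even, and $\varphi^{\ev}=\varphi(u^4)$. Hence $\Omega=\eta_4\eta_8^2/\eta_2=\psi(u^2)\psi(u^4)$. For $D=ah+b\ell$ the exponent of $u$ in $T$ is $2i(i-1)+j(j-1)$, where $i=a+b$ and $j=a-b$. The sum over all $(i,j)\in\Z^2$ is $4\psi(u^4)\psi(u^2)$. The condition $i\equiv j\pmod2$ halves it, by the symmetry $j\mapsto1-j$. Passing to unordered pairs halves it again. So $T=\psi(u^2)\psi(u^4)$, and \eqref{main} follows.
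\end{proof}

\begin{corollary}\label{point}
If $S(k)\ne\emptyset$, then $R(S)=0$ in $\KV$.
\end{corollary}

\begin{proof}
Represent a point of $T_m$ by its member $D$ of degree $j\le1$. Then $m=-D_0^2+j(j-3)/6$, where $D_0$ is the projection of $D$ to $h^\perp$. The smallest values of $-D_0^2$ are $0,2,4$ if $3\mid j$, and $\frac43,\frac{10}3$ otherwise. So $T_0$ is a point, $T_1$ consists of the lines, and $T_2$ consists of the roots and the negatives of the lines. As a Galois set, $Z(S)$ is the set of roots. Theorem~\ref{B} for $n=1,2$ therefore reads
\begin{align*}
G_2&=\L^2[F(S)],\\
G_4+2\L G_3+2\L^4&=\L^2(G_1^2+2G_2)+2\L^3[F(S)]G_1+\L^4([F(S)]+[Z(S)]).
\end{align*}
Substituting the first equation into the second, we get
\[ G_4+2\L G_3-2\L G_1G_2-3\L^2G_2-\L^2G_1^2+2\L^4-\L^4[Z(S)]=0. \]
The left side becomes $R(S)$ when we insert
\begin{align*}
G_1&=[S]-[\P^2],& G_3&=[S^{[3]}]-[\P^2][S^{[2]}]+\L[\P^4],\\
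G_2&=[S^{[2]}]-[\P^2][S],& G_4&=[S^{[4]}]-[\P^2][S^{[3]}]+\L[\P^4][S].\qedhere
\end{align*}
\end{proof}

\section{When there is no point. Obstructions from zero-cycles}\label{obs}

In this section $S$ is an arbitrary smooth cubic surface.

\begin{proof}[Proof of Theorem~\ref{A}]
The first assertion is the case $Y=\operatorname{Spec}k$ of the second.

Assume (1). By the Lang--Nishimura lemma, $S$ has a point over the residue field of every point of $Y$. Corollary~\ref{point} and the fibrewise principle then give (2). Clearly (2) implies (3).

Assume that (1) fails, so that $S(K)=\emptyset$ for $K=k(Y)$. For a smooth projective $K$-variety $V$ put
\[ \lambda(V)=\sum_i\operatorname{rank}\bigl(\mathsf{CH}^i(V)/3\times\mathsf{CH}_i(V)/3\to\Z/3\bigr)\,\L^i\in\Z[\L], \]
where the pairing is the intersection number. The ranks are finite, since the pairing factors through \'etale cohomology. The blow-up and projective bundle decompositions of Chow groups are given by correspondences, so they respect the kernel of the pairing. By Bittner's presentation of the Grothendieck ring \cite{Bit}, $\lambda$ extends to a $\Z[\L]$-linear map $\mathsf K_0[\mathsf{Var}_K]\to\Z[\L]$. The constant term of $\lambda(V)$ counts the components of $V$ that have a zero-cycle of degree prime to $3$.

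A cubic surface with a zero-cycle of degree prime to $3$ has a rational point \cite[Theorem 1.2]{AS}. So $S_K$ has no such cycle. Neither has $(Y\times S^{[4]})_K$, because a point of degree $e$ on it gives a zero-cycle of degree $4e$ on $S_K$. On the other hand, $(Y\times S^{[3]})_K$ has a $K$-point, given by the generic point of $Y$ and the intersection of $S$ with a general line.

Since $R(S)\equiv[S^{[4]}]-[S^{[3]}]$ modulo $\L$, the polynomial $\lambda([Y_K]R(S_K))$ has a negative constant term. Its product with a nonzero $p(\L)$ is nonzero, so (3) fails.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
In characteristic zero, apply Theorem~\ref{A} to the identity of $S$ and to the map $S^{[2]}\dashrightarrow S$ that takes the third point on a secant line. Now consider the scheme over $\Z$ that parametrizes smooth cubic surfaces. By spreading out, the two formulae hold on a constructible subset containing its fibre over $\Q$. Hence they hold outside finitely many characteristics. The last assertion follows from Theorem~\ref{A}, applied to any cubic surface without rational points.
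\end{proof}

\section{When $\L$ and $\L^i-1$ are invertible. Formulae of all degrees}\label{odd}

We again assume $S(k)\ne\emptyset$, and we work in $\KS[\L^{1/2}]$. This is a free module over $\KS$ with basis $1,\L^{1/2}$. So the square root can be removed at the end by taking the first component.

\subsection{Wall-crossing}
Write $s^\pm$ for a value just above or just below $s$; for $s=0$ we use only $s^+$. Stratifying by Harder--Narasimhan filtrations, as in \cite{Jo}, gives
\begin{equation}\label{HN}
N_s(r,c)=\sum\L^{\frac12\sum_{i<j}(r_ic_j-r_jc_i)\cdot f}\,q^\kappa\prod_iN_{s^\pm}(r_i,c_i),\qquad
\kappa=-\frac12\sum_ir_i\Bigl(\frac{c_i}{r_i}-\frac cr\Bigr)^2 .
\end{equation}
The sum is over sequences $(r_i,c_i)$ with total $(r,c)$, with equal $(h+sf)$-slopes, and with $\pm c_i\cdot f/r_i$ strictly decreasing. Each Galois orbit of sequences contributes the product computed over its field of definition, regarded as a class over $k$.

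Indeed, $\Ext^2$ vanishes between the factors $E_i$, because $K_X\cdot(h+sf)<0$. So the stack of extensions with given factors has class $\L^{-\sum_{i<j}\chi(E_j,E_i)}$. Moreover $\delta=\kappa+\sum\delta(E_i)$, and Riemann--Roch gives \eqref{HN}.

We call the summands with at least two factors \emph{wall terms}. They have $\kappa>0$. By \eqref{hodge} and Bogomolov's inequality $\delta(E_i)\ge0$, only finitely many wall terms affect a given power of $q$ as $s$ runs over $[0,\infty)$. Thus any two series $N_s(r,c)$ differ by a signed sum of wall terms.

Put $H_{r,j}=\sum_{n\equiv j\bmod r}\L^{-n}[X^{[n]}]q^{n/r}$, and give this series \emph{weight} $r$. We express the $N_s(r,c)$ through these series by induction on $r\le4$, using two rules.
\begin{itemize}
\item[(a)] Let $r$ be prime to $c\cdot f$. Letting $s\to\infty$ and using Proposition~\ref{ell}, we get
\[ N_s(r,c)=\frac{q^{(r^2-1)/2r}}{\L^{1/2}-\L^{-1/2}}\,H_{r,j}+\text{wall terms}, \]
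where $j$ is given by \eqref{cong}.
\item[(b)] Let $r\in\{2,3\}$ divide $c\cdot f$, where $c=c_S+\sum e_iC_i$. First move to $s=0$. Put $\tilde c=c_S$ if $r\nmid c_S\cdot h$, and $\tilde c=c_S+C_1$ otherwise. By Lemma~\ref{blow}, $N_0(r,c)$ is $N_0(r,\tilde c)$ times a ratio of products of series $B_{r,e}$. Rule (a) applies to $\tilde c$.
\end{itemize}

The result is a polynomial in the $H_{r',j}$ that is homogeneous of weight $r$. Its coefficients are Laurent series in $q^{1/24}$ that do not depend on $S$ or $k$. For a sequence of classes with stabilizer $\Gamma\subset\W$ the coefficients involve $\Gamma$-sets. Passing down to $k$ induces them up to $\W$, since the $X^{[n]}$ are defined over $k$. So for a $\W$-invariant class $c$ the coefficients are series over $\B[\L^{1/2}]$.

\begin{lemma}\label{bounds}
Let $r\le3$, and expand this expression for $N_s(r,c)$ into multiples of monomials $q^\delta\prod[X^{[n_i]}]$. Then always $\delta\ge0$. If the monomial contains $[X^{[m]}]$ with $m\ge5$, then
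\[ \delta\ge m\quad(r=1),\qquad \delta\ge\frac{m+1}2\quad(r=2),\qquad \delta\ge\frac{m+3}3\quad(r=3). \]
If $r=3$ and $3\nmid c\cdot f$, then moreover $\delta\ge(m+4)/3$.
\end{lemma}

\begin{proof}
The case $r=1$ is clear. Let $r=2$ or $3$. In (a), the first term has $\delta=m/2+3/4$ or $\delta=(m+4)/3$, respectively. By induction the wall terms have $\delta>m$ or $\delta>(m+1)/2$, respectively, and for $m\ge5$ these bounds are at least as strong. In (b), the ratio lowers exponents by at most $\frac14$ or $\frac13$, respectively. This gives the stated bounds.

Finally, every exponent is congruent to $-\frac{r-1}{2r}c^2$ modulo $\Z$, and all exponents in (a) are positive. So they are at least $\frac14$ or $\frac13$, respectively, and they stay nonnegative in (b).
\end{proof}

\subsection{Relations of rank three and four}
Let $n\ge5$ be odd. Choose $r$, $c$ and $c^\flat$ from the table.
\[
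\begin{array}{l|c|l|l}
n&r&c&c^\flat\\\hline
5&3&C_1+C_2-C_3&C_1\\
7&3&C_1+C_2&C_1\\
9,13,17,\dots&4&h+C_1+C_2+2C_3&h\\
11,15,19,\dots&4&h+C_1+C_2&h
\end{array}
\]
Both fibre degrees are prime to $r$, and $(r,c,n)$ satisfies \eqref{cong}. Lemma~\ref{blow} gives
\begin{equation}\label{rel}
N_0(r,c)=B\cdot N_0(r,c^\flat).
\end{equation}
Here $B$ is a ratio of products of series $B_{r,e}$. Its lowest exponent is positive, and it is at least $3/4$ when $r=4$. Expand both sides by rule (a).

\begin{lemma}\label{rec}
The coefficient of $q^\delta$ in \eqref{rel}, where $\delta=n/r+(r^2-1)/2r$, expresses $[X^{[n]}]$ as a polynomial over $\B[\L^{1/2}]$ in the $[X^{[m]}]$ with $m<n$.
\end{lemma}

\begin{proof}
The first term on the left contributes $[X^{[n]}]$ times a unit. The first term on the right contributes only lower Hilbert schemes. It remains to show that a monomial of a wall term containing $[X^{[m]}]$ with $m\ge n$ has exponent greater than $\delta$. We use Lemma~\ref{bounds} and the inequality $\kappa>0$.

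For $r=3$ the exponent exceeds $(n+1)/2\ge(n+4)/3=\delta$. For $r=4$ it exceeds $n/3+1$. This is greater than $\delta=n/4+15/8$ when $n\ge11$.

Let $n=9$, so that $\delta=4+\frac18$. On the right side the exponent exceeds $4+\frac34$. On the left side it exceeds $13/3$, unless $[X^{[m]}]$ occurs in a factor $(3,c_1)$ with $3\mid c_1\cdot f$. In that case the exponent is at least $4+\kappa$, where $\kappa=-\xi^2/24$ and $\xi=4c_1-3c$. The number $\xi\cdot f$ is an odd multiple of $3$. Also $\xi\cdot(C_1-C_3)$ is odd, so $\xi_\perp\ne0$. Now \eqref{hodge} gives $-\xi^2>3$, that is, $\kappa>\frac18$.
\end{proof}

\subsection{The theta function}
\begin{proof}[Proof of Theorem~\ref{C}]
By \eqref{HG}, Theorem~\ref{B} and Lemma~\ref{rec} express each $g_n$ with $n\ne0,1,3$ through the preceding ones. This defines the polynomials $P_n$.

The recursion comes from five relations: \eqref{rk2} with $q=u^2$, and the four relations \eqref{rel}. Apply $\varepsilon$ to their coefficients. Each becomes a polynomial equation in the $H_{r',j}$ over the field $\mathbb F=\mathbb C(\L^{1/2})((q^{1/24}))$, homogeneous of weight $r\le4$. The series $\Theta/\eta_3^2$ has coefficients $m_1$ and $m_3+2$ at $u$ and $u^3$. So it suffices to show that $G=\Theta/\eta_3^2$ satisfies these five equations.

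For $v=(i,j)$ write $e^v=x^iy^j$ and $|v|^2=i^2+ij+j^2$. Let $V_r$ be the $\mathbb F$-span of the series $\sum_{v\equiv v_0\bmod r}e^vq^{|v|^2/r}$. For our choice of $G$, the series $H$ is $\Theta$ times a series independent of $x$ and $y$. The residue of $|v|^2$ modulo $r$ depends only on $v$ modulo $r$, so $H_{r,j}\in V_r$. Furthermore,
\[ \frac{|v|^2}a+\frac{|v'|^2}b=\frac{|v+v'|^2}{a+b}+\frac{|bv-av'|^2}{ab(a+b)} . \]
When $v+v'$ is fixed, $bv-av'$ runs over the class of $-a(v+v')$ modulo $a+b$. Hence $V_aV_b\subset V_{a+b}$.

So the difference of the two sides of a relation of weight $r$ lies in $V_r$. It is also invariant under the twelve isometries of the lattice. Their orbits on $\Z^2/r\Z^2$ are represented by one vector of each norm in $\{0,1\}$, $\{0,1,3\}$ or $\{0,1,3,4\}$, for $r=2,3,4$ respectively. The difference is therefore
\[ \sum_i\gamma_i\cdot(m_i+\text{higher powers of }q),\qquad\gamma_i\in\mathbb F, \]
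where $i$ runs over these norms and $m_0=1$. To prove that all $\gamma_i$ vanish, we find four points $(x,y)$ where the difference is zero and the matrix $(m_i)$ is invertible.

Let $y^2=-x$ and $a=x+x^{-1}$. The terms of $\Theta$ with $j$ odd cancel under $(i,j)\mapsto(i+j,-j)$. The remaining terms give $\Theta=\sum_i x^iu^{i^2}\cdot\sum_l(-1)^lu^{3l^2}$. By the triple product identity,
\[ \frac{\Theta}{\eta_3^2}=\prod_{n\ge1}\frac{1+au^n+u^{2n}}{(1+au^{2n}+u^{4n})(1+u^{2n}+u^{4n})}. \]
For $a=-2,-1,1$ this is $G_{w_1},G_{w_2},G_{w_3}$, respectively. Next let $\omega$ be a primitive cube root of unity. Then $\Theta(\omega,\omega^{-1};u)=\eta_1^3/\eta_3$ by \cite{BBG}, so at this point $\Theta/\eta_3^2=G_{w_4}$.

By Section~\ref{test}, the four series $G_{w_1},\dots,G_{w_4}$ satisfy all five equations. At the four points, the vectors $(m_0,m_1,m_3,m_4)$ are
\[ (1,-2,-2,6),\qquad(1,-1,-2,1),\qquad(1,1,-2,-3),\qquad(1,-3,6,-3). \]
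They are linearly independent, so all $\gamma_i$ vanish.
\end{proof}

\begin{remark}\label{opt}
For the surface of Section~\ref{test}, the class $[S^{[3]}]$ is not a polynomial in $[S]$ over $\B$. Indeed, $(g_1,g_3)$ evaluates to $(-2,0)$ at $w_1$. It evaluates to $(0,-1)$ at an element of order $9$, whose characteristic polynomial on $h^\perp$ is $1+u^3+u^6$. Both evaluations restrict to $\varepsilon$ on $\B$. But the values at $-2$ and $0$ of a polynomial over $\varepsilon(\B)$ are congruent modulo $2$, and $2$ is not invertible in $\varepsilon(\B)$.
\end{remark}

\begin{thebibliography}{BBG}
\bibitem[AS]{AS} V.~Alexeev, S.~Schreieder, \emph{Two proofs of the Cassels--Swinnerton-Dyer conjecture for cubic surfaces}, arXiv:2609.15930.
\bibitem[Bit]{Bit} F.~Bittner, \emph{The universal Euler characteristic for varieties of characteristic zero}, Compos. Math. 140 (2004).
\bibitem[BBG]{BBG} J.~Borwein, P.~Borwein, F.~Garvan, \emph{Some cubic modular identities of Ramanujan}, Trans. Amer. Math. Soc. 343 (1994).
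\bibitem[Br1]{Br1} T.~Bridgeland, \emph{Fourier--Mukai transforms for elliptic surfaces}, J. reine angew. Math. 498 (1998).
\bibitem[Br2]{Br2} T.~Bridgeland, \emph{An introduction to motivic Hall algebras}, Adv. Math. 229 (2012).
\bibitem[BK]{BK} I.~Burban, B.~Kreussler, \emph{Derived categories of irreducible projective curves of arithmetic genus one}, Compos. Math. 142 (2006).
\bibitem[CT]{CT} J.-L.~Colliot-Th\'el\`ene, \emph{Z\'ero-cycles sur les surfaces de del Pezzo (Variations sur un th\`eme de Daniel Coray)}, arXiv:2005.06876.
\bibitem[EG]{EG} G.~Ellingsrud, L.~G\"ottsche, \emph{Variation of moduli spaces and Donaldson invariants under change of polarization}, J. reine angew. Math. 467 (1995).
\bibitem[GP]{GP} S.~Galkin, P.~Popov, \emph{On pairs, triples and quadruples of points on a cubic surface}, arXiv:1810.07001.
\bibitem[GS]{GS} S.~Galkin, E.~Shinder, \emph{The Fano variety of lines and rationality problem for a cubic hypersurface}, arXiv:1405.5154.
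\bibitem[G\"o1]{Go1} L.~G\"ottsche, \emph{Theta functions and Hodge numbers of moduli spaces of sheaves on rational surfaces}, Comm. Math. Phys. 206 (1999).
\bibitem[G\"o2]{Go2} L.~G\"ottsche, \emph{On the motive of the Hilbert scheme of points on a surface}, Math. Res. Lett. 8 (2001).
\bibitem[HL]{HL} D.~Huybrechts, M.~Lehn, \emph{The geometry of moduli spaces of sheaves}, 2nd ed., Cambridge, 2010.
\bibitem[Jo]{Jo} D.~Joyce, \emph{Configurations in abelian categories IV}, Adv. Math. 217 (2008).
\bibitem[Ko]{Ko} J.~Koll\'ar, \emph{Unirationality of cubic hypersurfaces}, J. Inst. Math. Jussieu 1 (2002).
\bibitem[LL]{LL} M.~Larsen, V.~Lunts, \emph{Irrationality of motivic zeta functions}, arXiv:1802.03661.
\bibitem[MW]{MW} K.~Matsuki, R.~Wentworth, \emph{Mumford--Thaddeus principle on the moduli space of vector bundles on an algebraic surface}, Internat. J. Math. 8 (1997).
\bibitem[NY]{NY} H.~Nakajima, K.~Yoshioka, \emph{Instanton counting on blowup I}, Invent. Math. 162 (2005).
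\bibitem[Pop]{Pop} P.~Popov, \emph{Twisted cubics and quadruples of points on cubic surfaces}, arXiv:1810.04563.
\bibitem[Por]{Por} M.~Porzio, \emph{On the stable birationality of Hilbert schemes of points on surfaces}, arXiv:2408.07593.
\bibitem[Vo]{Vo} C.~Voisin, \emph{Rank 2 vector bundles and degrees of points of del Pezzo surfaces}, arXiv:2509.17996.
\bibitem[Yo1]{Yo1} K.~Yoshioka, \emph{Chamber structure of polarizations and the moduli of stable sheaves on a ruled surface}, Internat. J. Math. 7 (1996).
\bibitem[Yo2]{Yo2} K.~Yoshioka, \emph{Numbers of $\mathbb F_q$-rational points of the moduli of stable sheaves on elliptic surfaces}, in: Moduli of vector bundles, Dekker, 1996.
\bibitem[Yo3]{Yo3} K.~Yoshioka, \emph{Euler characteristics of $SU(2)$ instanton moduli spaces on rational elliptic surfaces}, Comm. Math. Phys. 205 (1999).
\end{thebibliography}

\end{document}
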